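\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}[1]{\langle #1 \rangle}

\title{Ramified Boundaries and Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we prove that the DK hypothesis holds for every toroidal
birational map once the boundary is sufficiently ramified.
The hypothesis, due to Bondal and Orlov \cite{BO} and Kawamata \cite{DK},
\cite{log}, says that an inequality of log canonical divisors should give a
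fully faithful functor of derived categories, and that an equality should
give an equivalence.

Kawamata proved this for a single toroidal divisorial contraction, flip or
change of coefficients (\cite{log}~Theorem~4.2).
To apply his theorem to a general map, one has to decompose the map into such
steps, along which the log canonical divisor never increases and the
coefficients remain standard.
The difficulty is not merely technical: Zhang and Zhang \cite{ZZ} showed that
the inequality part of the hypothesis is false for smooth projective varieties
in every dimension at least $3$.
There are also smooth complete toric fivefolds which cannot be joined to a
projective one by flips, flops and anti-flips \cite{flipgraph}.

For toroidal maps, the only obstacle turns out to be a shortage of lattice
points. We multiply the ramification indices of all boundary divisors by an
integer $m$. This does not affect the inequality between the log canonical
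divisors, but it refines the lattice. The operation is described in \S 2.

In \S 3 we prove both parts of the hypothesis for all sufficiently divisible
$m$, in any dimension and without projectivity (Theorem~\ref{toroidal}).
Consequently the hypothesis is true, with no ramification, for the torus
equivariant derived categories of toric pairs (Corollary~\ref{equivariant}).
The closest earlier result is that of Scherotzke, Sibilla and Talpo \cite{SST},
who proved that toroidal modifications preserve the derived category of the
infinite root stack. That limit no longer depends on the coefficients of the
boundary, whereas our statement is at a finite level.
Equivariant versions of Kawamata's single steps are in \cite{FLTZ}.

In \S 4 we ask which $m$ are needed for projective toric pairs.
For equalities and for strict inequalities, every large $m$ works, divisible
or not (Theorem~\ref{large}).
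For equalities we give a criterion for $m=1$, which always applies in
dimension at most $4$ (Theorem~\ref{exact}).
For equalities of projective toric pairs, the case $m=1$ is asserted in all
dimensions in \cite{log}~Corollary~4.5, by way of a decomposition into flops
(see also \cite{III}).
We have not been able to verify that decomposition when neither $K_X+B$ nor
its negative is nef, and we do not use it.
A reader who accepts it should regard the equality statements of \S 4 as
independent proofs of special cases.

Our results fall short of the central problem in this subject.
We do not prove that arbitrary birational Calabi--Yau manifolds are derived
equivalent, nor the derived McKay correspondence for non-abelian groups.
All maps in this paper are toroidal.

The idea of decomposing a map by moving a height function is classical
(\cite{GKZ}, \cite{Morelli}, \cite{Wlodarczyk}).
The proof of Theorem~\ref{exact} is modelled on Shewchuk's treatment of
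constrained Delaunay triangulations \cite{Shewchuk}.
We work over $\mathbb{C}$, and write $D^b(\cX)$ for $D^b(\mathrm{Coh}(\cX))$.

\section{Ramified boundaries}

\begin{Defn}
A {\em toroidal orbifold} $(X,\bar B,B)$ consists of the following data.
First, $X$ is a normal variety and $\bar B=\sum_i D_i$ is a reduced divisor
such that $U=X\setminus\bar B\subset X$ is a toroidal embedding without
self-intersection \cite{KKMS} whose cones are simplicial.
Second, $B=\sum_i(1-1/r_i)D_i$ for positive integers $r_i$.
For a positive integer $m$, we put
\[
B_m=\sum_i\Bigl(1-\frac1{mr_i}\Bigr)D_i .
\]
We denote by $\cX$ and $\cX_m$ the smooth Deligne--Mumford stacks associated
to $(X,B)$ and $(X,B_m)$ in \cite{log}~Definition~2.1.
If $X$ is toric, then $\bar B$ is always the complement of the torus.
\end{Defn}

Let $\Sigma_X$ be the cone complex of $X$, and $v_i$ the primitive vector
corresponding to $D_i$.
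We call the $r_iv_i$ the {\em marked points}.
Let $A_X$ be the function on $\Sigma_X$ which is linear on each cone and equal
to $1$ at the marked points.
Conversely, a simplicial subdivision of $\Sigma_X$ with a lattice point marked
on each ray defines a toroidal orbifold.

Passing from $B$ to $B_m$ multiplies the marked points by $m$.
Equivalently, we keep the marked points and replace the lattice $N$ of each
cone by $\frac1mN$. We shall use the latter description.

A birational map from $(X,\bar B,B)$ to another toroidal orbifold
$(Y,\bar C,C)$ is called {\em toroidal} if it has the form $\nu\circ\mu^{-1}$,
where $\mu:W\to X$ and $\nu:W\to Y$ are proper birational morphisms from one
toroidal embedding $U\subset W$, given by subdivisions of $\Sigma_X$ and
$\Sigma_Y$. We then identify the supports of these complexes.
If the $E_j$ are the boundary components of $W$, with primitive vectors $w_j$,
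then
\[
\mu^*(K_X+B)=K_W+\sum_j(1-A_X(w_j))E_j .
\]
Hence the inequality $\mu^*(K_X+B)\ge\nu^*(K_Y+C)$, which we abbreviate as
$K_X+B\ge K_Y+C$, means that $A_X\le A_Y$.
In particular it is equivalent to $K_X+B_m\ge K_Y+C_m$ for any $m$, and the
same holds for equality.

\begin{Expl}
Let $X=\mathbb{C}^n$ with $n\ge2$ and $B=0$, and let $\mu:W\to X$ be the
blowing up of the origin.
The exceptional divisor has coefficient $1-n/m$ in $\mu^*(K_X+B_m)-K_W$.
This is negative for $m=1$, but it is standard when $n$ divides $m$.
For such $m$, the blowing up is a log crepant morphism of toroidal orbifolds.
\end{Expl}

It is convenient to describe the four operations of \cite{log}~Theorem~4.2
at once.
A {\em circuit} is a minimal linearly dependent set $Z$ of non-zero vectors.
We fix its relation $\sum_{z\in Z}c_zz=0$ up to a positive factor, and put
\[
Z^{\pm}=\{z\in Z\mid \pm c_z>0\},\qquad \deg Z=\sum_{z\in Z}c_z .
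\]
We write $\cone S$ for the cone generated by a set $S$.

\begin{Defn}
Let $Z$ be a circuit with $Z^+$ and $Z^-$ non-empty.
Two marked simplicial complexes $\Sigma^+$ and $\Sigma^-$ are related by a
{\em modification along $Z$} if they are obtained from a common cone complex
as follows. The cones having $\cone Z$ as a face are of the form
$\cone{Z\cup J}$, with $J$ linearly independent modulo the span of $Z$.
In $\Sigma^\pm$, each of them is replaced by the cones
\[
\cone{(Z\setminus z)\cup J},\qquad z\in Z^{\pm},
\]
marked by these generators.
The other cones, and their markings, are the same on both sides.
\end{Defn}

Let $A^\pm$ be the corresponding functions, and put
$w=\sum_{Z^+}c_zz=-\sum_{Z^-}c_zz$.
The two complexes have the same star subdivision at $w$, and $A^+=A^-$ on all
its rays other than $\cone w$. Moreover $A^-(w)-A^+(w)=\deg Z$.
Thus $A^+\le A^-$ if and only if $\deg Z\ge0$, and $A^+=A^-$ if and only if
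$\deg Z=0$.

\begin{Thm}[\cite{log}~Theorem~4.2]\label{step}
Let $\cX^+$ and $\cX^-$ be the stacks of two toroidal orbifolds related by a
modification along $Z$.
If $\deg Z\ge0$, then pull-back and push-forward through the normalized fiber
product define a fully faithful functor $D^b(\cX^-)\to D^b(\cX^+)$.
It is an equivalence if $\deg Z=0$.
\end{Thm}

The cases (1), (2), (3), (4) of the cited theorem correspond respectively to
$(|Z^+|,|Z^-|)=(1,1)$, $(\ge2,1)$, $(\ge2,\ge2)$, $(1,\ge2)$.

\section{Toroidal case}

\begin{Thm}\label{toroidal}
Let $(X,\bar B,B)$ and $(Y,\bar C,C)$ be toroidal orbifolds related by a
toroidal birational map such that $K_X+B\ge K_Y+C$.
Then there is a positive integer $m_0$ such that, for every multiple $m$ of
$m_0$, there is a fully faithful functor
\[
F_m:D^b(\cY_m)\to D^b(\cX_m)
\]
which restricts to the identity over $U$.
If $K_X+B=K_Y+C$, then $F_m$ is an equivalence.
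\end{Thm}

The proof uses height functions.
Let $\Sigma$ be a cone complex, and $V$ a finite set of non-zero points such
that each cone $\sigma$ is generated by $V\cap\sigma$.
A {\em cell} of a function $h:V\to\R$ is a set of the form
\[
\{v\in V\cap\sigma\mid \ell(v)=h(v)\},
\]
where $\ell$ is a linear form such that $\ell\le h$ on $V\cap\sigma$.
The cones generated by the cells form a subdivision $\Sigma(h)$ of $\Sigma$,
the regular subdivision defined by $h$ (\cite{GKZ}~Chapter~7, \cite{DRS}).
If all cells are linearly independent, then $\Sigma(h)$ is simplicial and is
marked by the points which occur in cells.
In that case it is unchanged by small perturbations of $h$.
In \S 4 we use the same definitions with a single $\sigma$ equal to the whole
vector space, and there we require $h>0$.

\begin{proof}[Proof of Theorem~\ref{toroidal}]
We first choose a common simplicial subdivision $\Sigma_W$ which is projective
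over both $\Sigma_X$ and $\Sigma_Y$.

Any rational subdivision of a simplicial complex is refined by a succession of
star subdivisions. Indeed, let $\ell$ be a rational linear form on one of the
cones. If $\ell$ has opposite signs on the two rays of a $2$-dimensional cone
in it, we take the star subdivision at the ray where $\ell$ vanishes.
The number of such $2$-dimensional cones decreases, so eventually $\ell$
changes sign on no cone. We do this for all the linear forms which define the
cones of the given subdivision. The result is simplicial and projective over
the original complex.

Starting from a common subdivision, we refine it to $\Sigma'$ projective over
$\Sigma_X$, and then refine $\Sigma'$ to a simplicial $\Sigma_W$ projective
over $\Sigma_Y$.
Then $\Sigma_W$ is projective over $\Sigma'$, hence also over $\Sigma_X$.

Let $V_X$ (resp.\ $V_Y$) be the set of points on the rays of $\Sigma_W$ at
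which $A_X=1$ (resp.\ $A_Y=1$). These are finitely many rational points.
Let $m_0$ be a common denominator for them, and let $m$ be a multiple of $m_0$.
With respect to the lattices $\frac1mN$, any simplicial subdivision marked by
points of $V_X\cup V_Y$ defines a toroidal orbifold.
Let $\mathcal W_X$ and $\mathcal W_Y$ be the stacks given by $\Sigma_W$ with
the markings $V_X$ and $V_Y$.

We consider height functions on $V_X$, relative to the complex $\Sigma_X$.
Let $h_0$ be $0$ at the marked points of $X$ and $1$ at the other points.
Let $h_1$ be the restriction of a function which exhibits the projectivity of
$\Sigma_W$ over $\Sigma_X$.
They define the stacks $\cX_m$ and $\mathcal W_X$, respectively.
We perturb them generically and join them by a segment.
By Lemma~\ref{heights} below, $\cX_m$ and $\mathcal W_X$ are connected by
modifications along circuits $Z\subset V_X\cap\sigma$ with
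$\sigma\in\Sigma_X$. Since $A_X$ is linear on $\sigma$, we have
\[
\deg Z=\sum_z c_zA_X(z)=A_X\Bigl(\sum_z c_zz\Bigr)=0 .
\]
Hence $D^b(\mathcal W_X)\cong D^b(\cX_m)$ by Theorem~\ref{step}.
In the same way, $D^b(\cY_m)\cong D^b(\mathcal W_Y)$.

Finally, $A_X\le A_Y$ implies that $\mathcal W_Y$ is obtained from
$\mathcal W_X$ by moving some marked points towards the origin.
Theorem~\ref{step} gives a fully faithful functor
$D^b(\mathcal W_Y)\to D^b(\mathcal W_X)$, and
$\mathcal W_X=\mathcal W_Y$ if $A_X=A_Y$.
We define $F_m$ to be the composition of these three functors.
None of the modifications changes $U$.
\end{proof}

\begin{Lem}\label{heights}
For each circuit $Z\subset V\cap\sigma$, consider the hyperplane in $\R^V$
defined by $c\cdot h:=\sum_zc_zh(z)=0$.
Outside these hyperplanes, $\Sigma(h)$ is a marked simplicial complex which is
locally constant in $h$.
When $h$ passes from $c\cdot h>0$ to $c\cdot h<0$ through a point lying on no
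other such hyperplane, $\Sigma(h)$ either stays the same or changes by
modifications $\Sigma^+\rightsquigarrow\Sigma^-$ along $Z$.
In the latter case $Z$ is contained in a cell at the crossing point.
\end{Lem}

\begin{proof}
This is the usual description of the walls of the secondary fan.
If a cell contains a circuit, then $c\cdot h=c\cdot\ell=0$.
Thus all cells are independent outside the hyperplanes.

At the crossing point, a dependent cell contains $Z$ as its only circuit, so
it has the form $Z\cup J$ with $J$ independent modulo the span of $Z$.
Both $Z^+$ and $Z^-$ are non-empty, because either $\sigma$ is strictly convex
or $h>0$.
A small change of $h$ subdivides each cell by the regular subdivision of that
cell. If $c\cdot h>0$, then the expression $w=-\sum_{Z^-}c_zz$ has smaller
total height than $w=\sum_{Z^+}c_zz$, and $Z\cup J$ is divided into the sets
$(Z\setminus z)\cup J$ for $z\in Z^+$. The other side is symmetric.

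In a cone complex there may be several minimal cones which contain $Z$ with
the same relation. No two of them are faces of one cone, so we can perform the
corresponding modifications one after another.
\end{proof}

\begin{Cor}\label{equivariant}
Let $(X,B)$ and $(Y,C)$ be toric orbifolds with torus $T$, related by a proper
toric birational map such that $K_X+B\ge K_Y+C$.
Let $T[m_0]$ be the $m_0$-torsion subgroup, for $m_0$ as above.
Then for every closed subgroup $H\subset T$ which contains $T[m_0]$, in
particular for $H=T$, there is a fully faithful functor
\[
D^b([\cY/H])\to D^b([\cX/H]).
\]
It is an equivalence if $K_X+B=K_Y+C$.
\end{Cor}

\begin{proof}
The lattice extension $N\subset\frac1{m_0}N$ identifies $\cX_{m_0}$ with
$[\cX/T[m_0]]$, a toric stack with torus $T/T[m_0]$. The same holds for $\cY$.
All the morphisms used in the construction of $F_{m_0}$ are toric.
Hence the functors of Theorem~\ref{step} and their adjoints descend to the
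quotients by $H/T[m_0]$.
Whether a unit or counit of adjunction is an isomorphism can be checked after
forgetting the equivariant structure.
\end{proof}

\section{Projective toric case}

In this section $(X,B)$ and $(Y,C)$ are projective toric orbifolds of
dimension $n$, given by fans $\Sigma_X$ and $\Sigma_Y$ in the same space
$N_\R$. We fix strictly convex support functions $\psi_X$ and $\psi_Y$ for
these fans which are positive outside the origin.

We first remove the divisibility condition on $m$:

\begin{Thm}\label{large}
Assume that one of the following holds.

(1) $K_X+B=K_Y+C$.

(2) $K_X+B\ge K_Y+C$, and the inequality is strict along every prime divisor
of the normalized graph which is exceptional over both $X$ and $Y$.

Then for every sufficiently large integer $m$ there is a fully faithful
functor $D^b(\cY_m)\to D^b(\cX_m)$, which is an equivalence in the case (1).
\end{Thm}

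\begin{proof}
We construct a path of height functions, and then move the points slightly so
that they belong to $\frac1mN$.

The fan $\Lambda$ of the normalized graph consists of the intersections of
cones of $\Sigma_X$ with cones of $\Sigma_Y$, and $\psi=\psi_X+\psi_Y$ is
strictly convex on $\Lambda$.
Let $V_X$ (resp.\ $V_Y$) be the set of points on the rays of $\Lambda$ at which
$A_X=1$ (resp.\ $A_Y=1$), and put $V=V_X\cup V_Y$.
In the case (1) we have $V_X=V_Y$.
In the case (2), each point of $V_X\cap V_Y$ is a marked point of $X$ or $Y$,
hence belongs to $N$.

Put $\epsilon=0$ in the case (1). In the case (2), take $\epsilon>0$ so small
that
\[
\psi'=\psi-\epsilon\,(A_X+A_Y)/2
\]
is strictly convex on $\Lambda$ and positive outside the origin.
We define $h:V\to\R$ by $h=\psi$ on $V_X$ and $h=\psi'+\epsilon$ on $V_Y$;
the two formulas agree on $V_X\cap V_Y$.
The function $(A_X+A_Y)/2$ is less than $1$ on $V_Y\setminus V_X$ and greater
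than $1$ on $V_X\setminus V_Y$.
Therefore $h\ge\psi$ with equality exactly on $V_X$, and
$h-\epsilon\ge\psi'$ with equality exactly on $V_Y$.

Let $h_X$ be equal to $\psi_X$ at the marked points of $X$ and to $\psi_X+1$
elsewhere. Let $h'_X$ be equal to $\psi_X$ on $V_X$ and to $\psi_X+1$
elsewhere. We define $h_Y$ and $h'_Y$ similarly, and consider the broken line
\begin{equation}\label{path}
h_X\longrightarrow h'_X\longrightarrow h\longrightarrow h-\epsilon
\longrightarrow h'_Y\longrightarrow h_Y .
\end{equation}
Its ends define the marked fans $\Sigma_X$ and $\Sigma_Y$.

Let $k$ be a point on one of the first two segments.
Then $k\ge f$ on $V$ for a convex function $f=(1-s)\psi_X+s\psi$.
The equality holds only at points of $V_X$, and it holds at some point on each
ray of the fan of linearity domains of $f$.
Thus a linear form satisfies $\ell\le k$ if and only if $\ell\le f$.
It follows that every cell of $k$ is contained in $V_X\cap\sigma$ for a maximal
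cone $\sigma\in\Sigma_X$.
Likewise, along the last two segments every cell is contained in
$V_Y\cap\sigma$ for a maximal cone $\sigma\in\Sigma_Y$.
In either case, let $a_\sigma$ be the linear form which agrees with $A_X$ or
$A_Y$ on $\sigma$.

We now move each $v\in V$ to a point $v'\in\frac1mN$ at distance $O(1/m)$.
If $v\in N$, we put $v'=v$.
If $v\in V_X\setminus N$, then $v$ lies in the simplex spanned by the marked
points of the smallest cone of $\Sigma_X$ containing it, and we take $v'$ in
this simplex with barycentric coordinates in $\frac1m\mathbb{Z}$.
For the remaining points we do the same using $\Sigma_Y$. We claim that
\begin{equation}\label{level}
a_\sigma(v')=1\quad\text{if }v\in V_X\cap\sigma,\ \sigma\in\Sigma_X,
\text{ or if }v\in V_Y\cap\sigma,\ \sigma\in\Sigma_Y .
\end{equation}
This is clear from the construction, except for $\sigma\in\Sigma_Y$ in the
case (1). There the maximal cones of $\Sigma_X$ containing $v$ cover a
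neighborhood of $v$, so one of them, say $\sigma_1$, has an interior point in
common with $\sigma$. Since $A_X=A_Y$, we obtain $a_\sigma=a_{\sigma_1}$, which
proves the claim.

Let $V'$ be the set of moved points, which we identify with $V$ for large $m$.
Cells can only become smaller under a small perturbation of the points and the
heights. Indeed, the polytopes $\{\ell\mid\ell\le k\}$ are uniformly bounded
because $V$ positively spans $N_\R$, and the equalities $\ell(v')=k(v)$ pass to
the limit. By compactness of the path, the following holds for all large $m$:
for any height function sufficiently near the first two or the last two
segments of (\ref{path}), every cell in $V'$ is indexed by a subset of one of
the sets $V_X\cap\sigma$ or $V_Y\cap\sigma$.
By (\ref{level}), any circuit in such a cell has degree $0$.
The ends of the path still define $\Sigma_X$ and $\Sigma_Y$, because their
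marked points have not moved.

We perturb (\ref{path}) to a generic path for $V'$, keeping the middle segment
parallel to $(1,\dots,1)$, and apply Lemma~\ref{heights}.
The modifications along the four outer segments have degree $0$.
Along the middle segment we have
\[
c\cdot(h-s)=c\cdot h-s\deg Z,\qquad 0\le s\le\epsilon .
\]
This can pass from positive to negative only if $\deg Z>0$.
Thus we go from $\cX_m$ to $\cY_m$ by modifications
$\Sigma^+\rightsquigarrow\Sigma^-$ of non-negative degrees, all equal to $0$ in
the case (1). We conclude by Theorem~\ref{step}.
\end{proof}

Next we consider $m=1$. Let $\Sigma$ be a complete marked simplicial fan with
function $A$, and let $\tau\in\Sigma$ be a cone of codimension $2$.
After subtracting a linear form, $A$ induces a piecewise linear function
$\bar A$ on the plane $N_\R/\R\tau$. It describes the restriction of the log
canonical divisor to the invariant surface corresponding to $\tau$.
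We say that $\tau$ is {\em critical} if $\bar A$ is linear on some closed half
plane but not on the opposite one.

\begin{Thm}\label{exact}
Assume that $K_X+B=K_Y+C$, and that one of the following holds.

(1) Every critical cone of $\Sigma_X$ belongs to $\Sigma_Y$.

(2) $n\le4$.

Then $(X,B)$ and $(Y,C)$ are connected by modifications of degree $0$, and
$D^b(\cY)\cong D^b(\cX)$.
\end{Thm}

\begin{proof}
Put $A=A_X=A_Y$.
If $\tau$ is critical, then the locus where $\bar A$ bends is not contained in
a line. Hence in any other fan on whose cones $A$ is linear, a general point of
$\tau$ lies in the relative interior of a cone of codimension $2$, and this
cone is again critical. We say that the two critical cones {\em overlap}.

We take the star subdivisions of each fan at those marked points of the other
fan which it does not yet contain.
These are modifications of degree $0$, and they preserve projectivity and the
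common cones. By the above observation they also preserve (1).
Thus we may assume that both fans have the same set $V$ of marked points.
Now (2) implies (1): overlapping cones of dimension at most $2$ in two fans
with the same rays coincide. So we assume (1).

Let $h_t=(1-t)\psi_X+t\psi_Y$ on $V$ for $0\le t\le1$.
We choose $\psi_X$ and $\psi_Y$ generically, so that this segment crosses the
hyperplanes of Lemma~\ref{heights} one at a time and its ends lie on none.

If $\tau$ is a common cone of $\Sigma_X$ and $\Sigma_Y$, then there is a linear
form $\ell\le h_t$ with equality exactly on $V\cap\tau$, namely a convex
combination of such forms for $t=0,1$.
Let $Z$ be a circuit with $c\cdot h_t=0$.
If $Z^-\subset\tau$, then $c\cdot(h_t-\ell)=0$ forces $Z\subset\tau$, which is
impossible. Thus
\begin{equation}\label{protect}
Z^-\text{ is not contained in any common cone of $\Sigma_X$ and $\Sigma_Y$.}
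\end{equation}

A wall, that is, a cone of codimension $1$, is called {\em flat} if $A$ is
linear across it. We shall follow the segment with a complete simplicial fan
$\Sigma$ which satisfies the following conditions:
\begin{enumerate}
\item[(a)] Its marked points are the points of $V$, and $A$ is linear on its
cones.
\item[(b)] It contains all the critical cones of $\Sigma_X$.
\item[(c)] The function $\varphi_t$ which extends $h_t$ linearly to its cones is
strictly convex across every flat wall.
\end{enumerate}
We do not require $\Sigma$ to be projective.
By (b) and overlapping, every critical cone of $\Sigma$ is a common cone of
$\Sigma_X$ and $\Sigma_Y$. We start with $\Sigma=\Sigma_X$.

Let $t$ be the first time at which (c) fails, and put $\varphi=\varphi_t$.
We call a flat wall {\em degenerate} if $\varphi$ is linear across it.
The $n+1$ generators of the two cones adjacent to a wall contain a unique
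circuit. We normalize it so that the two generators outside the wall lie in
$Z^+$; then strict convexity across the wall means $c\cdot h>0$.
By genericity, all degenerate walls have the same circuit $Z$ with the same
sign. Flatness gives $\deg Z=0$, and (\ref{protect}) gives $|Z^-|\ge2$.
Moreover, no cone of $\Sigma$ containing $Z^-$ is critical.

For $z\in Z^+$ and $J\subset V\setminus Z$, put
$\sigma(z,J)=\cone{(Z\setminus z)\cup J}$.
We call $J$ {\em admissible} if $\sigma(z,J)$ is a maximal cone of $\Sigma$ for
every $z\in Z^+$.

\vskip 1pc

{\em Step 1.} The cones adjacent to a degenerate wall have the form
$\sigma(z,J)$ and $\sigma(z',J)$. We claim that $J$ is admissible.

Let $z''$ be a third element of $Z^+$, and put
$\tau=\cone{(Z\setminus\{z,z',z''\})\cup J}$.
The images of $z,z',z''$ positively span the plane $N_\R/\R\tau$.
Hence the two given cones cover a sector larger than a half plane, on which $A$
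and $\varphi$ are linear.
Since $\tau$ is not critical, $\bar A$ is linear on the whole plane.
Then $\varphi$ induces a convex function on the plane which is linear on this
sector, hence everywhere.
So every wall containing $\tau$ is degenerate.
The wall $\cone{\tau,z'}$ has $z''$ on one side, and its circuit is $Z$.
Therefore it has $z$ on the other side, and $\sigma(z'',J)\in\Sigma$.

\vskip 1pc

{\em Step 2.} Let $J$ be admissible, $j\in J$ and $z\in Z^+$.
Let $u$ be the generator opposite to $j$ across the wall
$\cone{(Z\setminus z)\cup(J\setminus j)}$.
We claim that $(J\setminus j)\cup u$ is admissible.

Take $z'\in Z^+\setminus z$, and put
$\tau=\cone{(Z\setminus\{z,z'\})\cup(J\setminus j)}$.
The images of $z$ and $z'$ in $N_\R/\R\tau$ lie on opposite rays, and
$\sigma(z,J)\cup\sigma(z',J)$ covers a half plane on which $A$ and $\varphi$
are linear.
Since $\tau$ is not critical, $\bar A$ is linear on the opposite half plane
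$H$. So $\varphi$ induces a convex homogeneous function on $H$ which is linear
on the boundary line. Such a function is linear on $H$: after subtracting a
linear form it vanishes on the line, and then convexity makes it invariant
under translations along the line.
Thus the wall $\cone{\tau,u}$ is degenerate.
Its circuit is $Z$, so its adjacent cones are $\cone{\tau,u,z}$ and
$\cone{\tau,u,z'}$. This proves the claim.

\vskip 1pc

{\em Step 3.} The maximal cones containing $\cone{Z\setminus z}$ are connected
through walls containing it. By Steps 1 and 2, they are exactly the
$\sigma(z,J)$ for admissible $J$.
Thus the cones $\cone{Z\setminus z}$ for $z\in Z^+$ all have the same link, and
$\Sigma=\Sigma^+$ admits a modification $\Sigma^-$ along $Z$.

Only the cones containing $Z^-$ disappear, so $\Sigma^-$ satisfies (a) and (b).
The function $\varphi$ is unchanged.
Across a wall of $\Sigma^-$ interior to some $\cone{Z\cup J}$, strict convexity
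means $c\cdot h<0$, which holds just after the time $t$.
Any other flat wall of $\Sigma^-$ has an open subset in common with a
non-degenerate flat wall of $\Sigma$, so $\varphi$ is strictly convex across it.
Hence $\Sigma^-$ satisfies (c) just after the time $t$.

\vskip 1pc

{\em Step 4.} After finitely many modifications we reach $t=1$.
We show that the resulting fan $\Sigma$ is $\Sigma_Y$.
Both fans satisfy (a) and (c).
A wall of one of them which meets the interior of a maximal cone of the other
is flat. Therefore $\varphi_1$ is convex on each cone of $\Sigma_Y$, which gives
$\varphi_1\le\psi_Y$, and symmetrically $\psi_Y\le\varphi_1$.
So the two functions are equal. By strict convexity, no wall of either fan meets
the interior of a maximal cone of the other. Hence $\Sigma=\Sigma_Y$, and the
derived equivalence follows from Theorem~\ref{step}.
\end{proof}

\begin{Rem}
(1) If $K_X+B$ or $-(K_X+B)$ is nef, then $\bar A$ is concave or convex.
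If it is linear on a half plane, it is then linear on the opposite one, as in
Step 2. So there are no critical cones, and Theorem~\ref{exact} contains the
familiar case of toric minimal models.

(2) A pair may thus fail to be covered by Theorem~\ref{exact} only if $n\ge5$
and the birational map is not an isomorphism at the generic point of some
critical invariant surface.
Even then, Theorem~\ref{large} shows that $\cX_m$ and $\cY_m$ are derived
equivalent for all but finitely many $m$.

(3) The functors $F_m$ depend on the choice of a path of height functions.
We do not claim that they are compatible as $m$ varies; such compatibility
already fails for the blowing up of a point (\cite{log}~Remark~4.6).
\end{Rem}

\end{document}
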